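# Asymptotic Floquet states of systems with long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the memory of a periodically modulated linear system must fade for its state to approach a finite sum of Floquet modes. No special form of the memory kernel and no information about its spectrum are required. For arbitrary dynamics the exact threshold is a Carleson condition, which admits kernels decaying as $\exp(-c\tau^\beta)$ precisely when $\beta\ge1/2$. For stable dynamics, which includes the exact reduced dynamics of driven open quantum systems, the exact threshold is a finite first moment $\mu$ of the kernel. A contractive system with $n$ components then has at most $n(1+\mu)$ persistent modes, and this bound is optimal. The asymptotic state is obtained from a finite characteristic matrix. We show with completely positive qubit models that neither threshold can be lowered.

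## I. Introduction

Periodic driving is a standard way to steer classical and quantum systems. When the system is open, one usually wants to know the regime that survives after the transients have died out. For time-local equations Floquet theory describes this regime completely. Eliminating an environment, however, produces an equation with a memory kernel, and the future then depends on infinitely many past data.

The generalized Floquet theorem of Traversa *et al.* represents solutions by a possibly infinite number of modes and treats infinite memory by truncation [1]. Magazzù, Denisov, and Hänggi obtained a finite representation, and a method to compute the asymptotic state, for kernels that are finite sums of exponentials with periodic matrix prefactors [2]. They later applied it to the spin-boson model [3]. For general kernels, convergence to a periodic regime is still taken as an assumption [4].

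Rigorous results are classical for finite or exponentially fading memory [5,6], and time-local reductions have recently been proved for weak memory [7]. For slower decay, the results known to us use additional input. This may be integrability of the resolvent [8], positivity of the kernel [9], or information on the characteristic roots, as in the theory of convolution equations [10–12] and in operator renewal theory [13].

How long can the memory be before a finite Floquet description fails, and how many modes does the description need? Here we answer the first question with two necessary and sufficient conditions, one for arbitrary and one for stable dynamics. For stable dynamics we answer the second with an optimal bound. The finite representation of Ref. [2] thereby extends, at long times, to nonseparable kernels with stretched-exponential or power-law tails. We also show that integrability of the kernel, the general assumption made there, does not guarantee an asymptotic state.

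Several tools are borrowed. The reduction to a finite matrix is akin to the characteristic matrices of periodic delay equations [14], and the passage from roots to asymptotics follows the Wiener-algebra method [10,13]. The exponent $1/2$ comes from Carleson's uniqueness theorem [15]. Pavlov used the same mechanism to prove finiteness of the discrete spectrum of non-self-adjoint Schrödinger operators [16].

## II. Method

We consider a state $x(t)\in\mathbb C^n$ that obeys
$$
\dot x(t)=A(t)x(t)+\int_0^t dt'\,K(t,t')x(t')+z(t). \tag{1}
$$
We take the modulation period as the unit of time. The matrix $A$ is periodic and locally integrable. The kernel is measurable, vanishes for $t'>t$, and is biperiodic, $K(t+1,t'+1)=K(t,t')$. We write $|\cdot|$ for any norm on $\mathbb C^n$ and for the induced matrix norm. The *equation with infinite past* is Eq. (1) with $z=0$ and lower limit $-\infty$, imposed for all real $t$.

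Decay is measured by a weight $w=e^{\varphi}$. Throughout, $\varphi$ is continuous, nondecreasing and concave on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi(t)=o(t)$, and $\varphi(e^u)$ is convex for large $u$. Examples are $(1+t)^\alpha$ and $\exp(ct^\beta)$ with $0<\beta<1$. Concavity gives $w(t+s)\le w(t)w(s)$. We set
$$
\|K\|_w=\int_0^1\!dt\int_0^\infty\! d\tau\,w(\tau)|K(t,t-\tau)|,\qquad
\mu=\int_0^1\!dt\int_0^\infty\! d\tau\,\tau\,|K(t,t-\tau)| . \tag{2}
$$
The kernel is always assumed integrable, that is, $\|K\|_w<\infty$ for $w=1$.

We say that the solutions have the *Floquet form* if
$$
x(t)=\Phi(t)v+o(1),\qquad \Phi(t)=S(t)e^{Rt}. \tag{3}
$$
Here $S$ is a continuous periodic $n\times p$ matrix with $0\le p<\infty$, and $R$ is a constant $p\times p$ matrix whose eigenvalues have nonnegative real part. The columns of $\Phi$ are linearly independent solutions of the equation with infinite past. Only $v$ depends on $x(0)$ and $z$. Thus the long-time dynamics is the periodic image of the time-local system $\dot u=Ru$, as in Ref. [2].

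By an *exponential polynomial* we mean a finite sum $\sum_k\lambda_k^m\pi_k(m)$ with $|\lambda_k|\ge1$ and polynomials $\pi_k$. If it tends to zero as $m\to\infty$, it vanishes identically. If it is bounded, it is a combination of unimodular exponentials. Hence $v$ in Eq. (3) is unique, and a bounded solution of that form has a time average.

**Theorem 1 (arbitrary dynamics).** *(a) Suppose that*
$$
\int_1^\infty \frac{\ln w(t)}{t^{3/2}}\,dt=\infty \tag{4}
$$
*and $\|K\|_w<\infty$. Then Eq. (3) holds for every $x(0)$ and every $z$ with $\int_0^\infty w|z|\,dt<\infty$. The remainder is $o(w(t)^{-\theta})$ for every $\theta<1$.*

*(b) Suppose that the integral (4) converges. Then there is a smooth kernel with $\|K\|_w<\infty$ for which Eq. (1), with $A=0$ and $z=0$, generates a completely positive, trace-preserving (CPT) qubit evolution that has no time average. In particular, Eq. (3) fails.*

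Let $U(t,s)$ be the propagator of Eq. (1) with $z=0$, when both the evolution and the memory integral start at time $s$. We call the system *stable* if $|U(t,s)|\le C$ for all $t\ge s$.

Stability is automatic for the Nakajima–Zwanzig equation of a periodically driven system with a fixed reference state of the bath [17]. Indeed, its kernel does not depend on the preparation time $s$, and $U(t,s)$ is the reduced map for a product state prepared at $s$. This map is CPT at any coupling strength, so $C=1$ in the trace norm.

**Theorem 2 (stable dynamics).** *(a) Suppose that the system is stable and $\mu<\infty$. Then Eq. (3) holds for every $x(0)$ and every integrable $z$, with $R$ diagonal and imaginary, and*
$$
p\le nC(1+\mu). \tag{5}
$$
*If $|K|$ has a finite moment of order $\alpha\ge1$ and $|z|$ one of order $\alpha-1$, the remainder is $o(t^{1-\alpha})$.*

*(b) For all integers $n,L\ge1$ and all $\epsilon>0$ there is a system with $C=1$, $\mu\le L+\epsilon$ and $p\ge n(L+1)$.*

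*(c) If $\liminf_{t\to\infty}w(t)/t=0$, there is a qubit equation with $\|K\|_w<\infty$ and $z=0$ for which every $U(t,s)$ is CPT and no density-matrix solution has a time average.*

We prove the parts (a) in this section and the others in Sec. III.

*The characteristic matrix.* Cut the trajectory into periods, $x_m(s)=x(m+s)$. These are elements of $\mathcal X=C([0,1],\mathbb C^n)$, equipped with the supremum norm. Integrating Eq. (1) gives
$$
x_m=\sum_{j=0}^m B_jx_{m-j}+y_m,\qquad y_m(s)=\delta_{m0}\,x(0)+\int_0^s d\sigma\,z(m+\sigma), \tag{6}
$$
where
$$
(B_j\xi)(s)=\delta_{j1}\xi(1)+\int_0^s d\sigma\Big[\delta_{j0}A(\sigma)\xi(\sigma)+\int_0^1d\sigma'K(\sigma,\sigma'-j)\xi(\sigma')\Big].
$$
For $\xi$ in the unit ball, the derivative of $B_j\xi$ is dominated by a fixed integrable function. Hence $B_j$ is compact by the Arzelà–Ascoli theorem. Gronwall's inequality shows that $1-B_0$ is injective, and so it is invertible.

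Let $\ell^1_w$ denote the power series $a(\zeta)=\sum_{m\ge0}a_m\zeta^m$ with $\|a\|_w=\sum_m w(m)\|a_m\|<\infty$. The coefficients may be scalars, vectors or operators, and the norm is submultiplicative. If $\|K\|_w<\infty$, then $B(\zeta)=\sum_jB_j\zeta^j$ belongs to $\ell^1_w$. In terms of generating series, Eq. (6) reads $X=BX+Y$.

Let $P$ be piecewise linear interpolation on $N$ equal subintervals of $[0,1]$, and let $Q=1-P$. As $N\to\infty$, $Q$ tends strongly to zero and $\|Q\|\le2$. By compactness $\|QB_j\|\to0$ for each $j$. By dominated convergence we can therefore fix $N$ such that $\|QB\|_w\le1/2$.

The choice of $N$ is explicit for bounded coefficients. The interpolation error on a subinterval is at most the variation there, so it suffices to take
$$
N\ge2\sup|A|+2\sum_jw(j)\sup_\sigma\int_0^1d\sigma'\,|K(\sigma,\sigma'-j)|
$$
whenever the right side is finite.

The series $G=\sum_{l\ge0}(QB)^l$ now converges geometrically in $\ell^1_w$. From $X=PX+QBX+QY$ we get $X=G(PX+QY)$. Inserting this into $PX=PBX+PY$ yields
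$$
X=G\,(M^{-1}h+QY),\qquad M=(1-PBG)\big|_{\operatorname{ran}P},\qquad h=PY+PBGQY. \tag{7}
$$
Thus $M(\zeta)$ is a matrix of size $n(N+1)$ with entries in $\ell^1_w$. No approximation has been made.

The same computation with $Y=0$ shows, for $|\zeta|\le1$, that $G(\zeta)$ maps $\ker M(\zeta)$ bijectively onto $\ker[1-B(\zeta)]$. In particular $M(0)$ is invertible, so Eq. (7) is an identity of formal power series. For $\zeta\ne0$, the condition $\xi=B(\zeta)\xi$ says that $x(m+s)=\zeta^{-m}\xi(s)$ solves the equation with infinite past. The zeros of $\det M$ are therefore the inverse Floquet multipliers.

We use two facts about these series.

- *Inversion.* A scalar element of $\ell^1_w$ without zeros in $|\zeta|\le1$ has its inverse in $\ell^1_w$. This is the Wiener–Gelfand theorem [18], which applies because $w(m)^{1/m}\to1$.
- *Division.* If $a(\zeta_0)=0$ with $|\zeta_0|\le1$, then $a/(\zeta-\zeta_0)$ has coefficients $\sum_{j>m}a_j\zeta_0^{\,j-m-1}$. Hence
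$$
\|a/(\zeta-\zeta_0)\|_w\le\sum_j j\,w(j)\|a_j\|. \tag{8}
$$

*Proof of Theorem 1(a).* By convexity, $\varphi(e^u)/u$ has a limit, and Eq. (4) forces it to be infinite. Thus $w$ grows faster than every power. The elements of the algebra $\mathcal A=\bigcap_{0<\theta<1}\ell^1_{w^\theta}$ are then smooth on the closed disc. By Eq. (8), $\mathcal A$ is closed under division by a zero.

Appendix A shows that under condition (4) a nonzero scalar element of $\ell^1_w$ has no zero of infinite order in the closed disc. An accumulation point of zeros would be such a zero, by Taylor's formula. Since $\det M(0)\ne0$, the determinant has finitely many zeros $\zeta_k$, all of finite order. So $\det M=q\,d_1$, where $q$ is a polynomial with these zeros and $d_1\in\mathcal A$ has none. By inversion, $1/d_1\in\mathcal A$.

Let $Y\in\ell^1_w$. Equation (7) and Cramer's rule give $X=F/q$ with $F\in\mathcal A$. Repeated division by the factors of $q$ yields
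$$
X=\sum_{k,l}\frac{e_{kl}}{(1-\zeta/\zeta_k)^l}+F_0,\qquad e_{kl}\in\mathcal X,\quad F_0\in\mathcal A,
$$
with a finite sum. Consequently
$$
x_m=x^{\rm a}_m+o(w(m)^{-\theta})\quad\text{for all }\theta<1,
$$
where $x^{\rm a}_m$ is an exponential polynomial with bases $1/\zeta_k$. The $e_{kl}$ depend linearly on finitely many derivatives of the finite-dimensional vector $h$ at the points $\zeta_k$. As $Y$ varies, the sequences $x^{\rm a}$ therefore form a space $\mathcal F$ of finite dimension $p$.

Extend $x^{\rm a}_m$ to negative $m$, where it grows at most polynomially. The sequence
$$
x_m^{\rm a}-\sum_{j=0}^{\infty}B_jx^{\rm a}_{m-j}
$$
is again an exponential polynomial. It tends to zero by Eq. (6), so it vanishes. The pieces $x^{\rm a}_m$ thus join into a continuous solution of the equation with infinite past.

Finally, $(x_{m+1})_{m\geq0}$ solves Eq. (6) with the data $y_{m+1}+B_{m+1}x_0$, which lie in $\ell^1_w$. Hence the shift by one period maps $\mathcal F$ into itself, with eigenvalues among the $1/\zeta_k$. A basis $\Phi$ of $\mathcal F$ then satisfies $\Phi(t+1)=\Phi(t)e^R$ for some $R$, and $S(t)=\Phi(t)e^{-Rt}$ is periodic. ∎

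*Proof of Theorem 2(a).* Take $w=(1+t)^\alpha$ with $\alpha\ge1$, and write $\ell^1_{(\alpha)}$ for the corresponding space. Solutions started at time $s$ satisfy
$$
x(t)=U(t,s)x(s)+\int_s^tdt'\,U(t,t')z(t'), \tag{9}
$$
as one checks by differentiation.

Choose $Y=\xi\in\operatorname{ran}P$, independent of $\zeta$. This corresponds to $x(0)=\xi(0)$, with $z=\dot\xi$ on $[0,1]$ and $z=0$ afterwards. By Eq. (9) the solution is bounded, and by Eq. (7) $PX=M^{-1}\xi$. So $M^{-1}$ has bounded Taylor coefficients. It follows that $M$ is invertible in the open disc, with
$$
\|M(\zeta)^{-1}\|\le \frac{C'}{1-|\zeta|}. \tag{10}
$$

Let $\zeta_1,\dots,\zeta_r$ be any distinct zeros of $\det M$ on the unit circle. Fix an inner product on $\operatorname{ran}P$, let $\Pi_k$ be the orthogonal projector onto $\ker M(\zeta_k)$, and put
$$
Z(\zeta)=1+\sum_{k=1}^r\frac{\Pi_k}{1-\zeta/\zeta_k},\qquad W=MZ. \tag{11}
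$$
Since $M(\zeta_k)\Pi_k=0$, Eq. (8) gives $W\in\ell^1_{(\alpha-1)}$. In particular, $W$ is continuous on the closed disc. There $\operatorname{Re}(1-\zeta/\zeta_k)^{-1}\ge1/2$, so the Hermitian part of $Z$ is at least $1$. Hence $Z$ is invertible away from its poles.

We claim that $W(\zeta_k)$ is invertible. Suppose that $W(\zeta_k)u=0$, and let $\zeta=\varrho\zeta_k$ with $\varrho\uparrow1$. By Eq. (10),
$$
Z(\zeta)u=M(\zeta)^{-1}W(\zeta)u=o\big((1-\varrho)^{-1}\big).
$$
By Eq. (11), the same vector equals $\Pi_ku/(1-\varrho)+O(1)$. Therefore $\Pi_ku=0$.

Let $Z_k$ be the value at $\zeta_k$ of $Z$ without its $k$th term. Then $M(\zeta_k)Z_ku=W(\zeta_k)u=0$, so $Z_ku$ lies in the range of $\Pi_k$ and is orthogonal to $u$. But $\operatorname{Re}\langle u,Z_ku\rangle\ge\langle u,u\rangle$. Thus $u=0$, which proves the claim.

Applied with $r=1$, the claim shows that $M=WZ^{-1}$ is invertible in a punctured neighborhood of each zero. The zeros are isolated and form a closed set, so there are finitely many. Now include all of them in Eq. (11). Then $W$ is invertible on the whole closed disc, and inversion of its determinant gives $W^{-1}\in\ell^1_{(\alpha-1)}$.

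Insert $M^{-1}=ZW^{-1}$ into Eq. (7). For any $F\in\ell^1_{(\alpha-1)}$, the $m$th coefficient of $F/(1-\zeta/\zeta_k)$ is $\zeta_k^{-m}F(\zeta_k)+o(m^{1-\alpha})$. We obtain
$$
x_m=\sum_{k=1}^r\zeta_k^{-m}\,G(\zeta_k)\,\Pi_k\,W(\zeta_k)^{-1}h(\zeta_k)+o(m^{1-\alpha}). \tag{12}
$$
This is Eq. (3), with $p=\sum_k\dim\ker M(\zeta_k)$. The columns of $\Phi$ span all solutions of the equation with infinite past that have a unimodular multiplier.

It remains to bound $p$. The span just described does not depend on the origin of time. Starting the evolution at $s$ therefore gives
$$
U(t,s)=\Phi(t)\Psi(s)+o(1),\qquad t\to\infty,
$$
with a $p\times n$ matrix $\Psi(s)$. Since $e^R$ is diagonal and unitary, there are integers $m_i\to\infty$ with $e^{Rm_i}\to1$. Then
$$
\Phi(t)\Psi(s)=\lim_iU(t+m_i,s),\qquad |\Phi(t)\Psi(s)|\le C, \tag{13}
$$
for all real $t$ and $s$, in either order. Because the columns of $\Phi$ are independent, $\Psi$ is bounded and measurable.

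For $t\ge s$, the matrix $\Phi$ solves the equation started at $s$ with the source $\int_{-\infty}^sdt'K(t,t')\Phi(t')$. This source is integrable because $\mu<\infty$. Write Eq. (9) for $\Phi$ at time $t+m_i$ and let $i\to\infty$. Dominated convergence and the independence of the columns give the sum rule
$$
1_{p\times p}=\Psi(s)\Phi(s)+\int_s^\infty\! dt\int_{-\infty}^s\! dt'\,\Psi(t)K(t,t')\Phi(t'). \tag{14}
$$
The right side is the bilinear form familiar from delay equations [5].

Take the trace of Eq. (14) and use cyclicity, Eq. (13), and $|\operatorname{tr}D|\le n|D|$ for $n\times n$ matrices $D$. This gives
$$
p\le nC+nC\int_s^\infty dt\int_{-\infty}^sdt'\,|K(t,t')| .
$$
By biperiodicity, the average of the double integral over $s\in[0,1]$ equals $\mu$. This proves Eq. (5). ∎

In practice one forms $M$ from the geometric series $G$, locates the zeros of its determinant, and evaluates Eq. (12). The asymptotic state of a stable system has the period of the drive for all data exactly when there is no zero other than $\zeta=1$.

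## III. Application: Periodically driven qubits

The modulated quantum random walk of Ref. [2] has
$$
A=f(0)\mathcal E(t),\qquad K=\dot f(t-t')\mathcal E(t'),\qquad z=-f(t)\rho_0 ,
$$
where $f$ is the waiting-time density and $\mathcal E$ is a periodic CPT map. It was solved there for a biexponential $f$. Theorem 1 gives its Floquet form for every absolutely continuous $f$ such that $f$ and $\dot f$ are integrable against $\exp(c\sqrt t)$ for some $c>0$. The absence of a stability hypothesis matters here. Without $z$, the trace obeys a renewal equation and grows without bound.

We now turn to the models that establish optimality. The first two describe modulated dephasing,
$$
\dot\rho(t)=\frac12\int_0^tdt'\,K(t,t')\,[\rho(t')-\sigma_z\rho(t')\sigma_z], \tag{15}
$$
with a real scalar kernel. The populations are constant. The coherence is multiplied by the solution $x(t)$ of the scalar equation (1) with $A=0$, $z=0$ and $x(0)=1$. The map is CPT whenever $|x(t)|\le1$.

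We build the kernels from a smooth pulse $b\ge0$ of unit area, supported in $(0,\delta)$ with $\delta\le1/4$. We write $b_i(t)=b(t-i\delta)$.

*The largest number of modes: Theorem 2(b).* Take
$$
K(t,t')=\sum_{m\in\mathbb Z}b_1(t-m)\,[\,b_0(t'-m+L)-b_0(t'-m)\,]. \tag{16}
$$
The solution changes only during the pulses $b_1$, and it does so monotonically. Its values $u_m=x(m)$ obey $u_{m+1}=u_{m-L}$. Each $(L+1)$th root of unity is therefore a multiplier, while $\mu=L+2\delta$.

To check stability, start at any $s\in[0,1)$ with $x(s)=1$. Let $\kappa\in[0,1]$ be the area of $b_0$ that lies after $s$. Then
$$
u_1=1-\kappa,\qquad u_2=\dots=u_L=0,\qquad u_{L+1}=\kappa,
$$
and this pattern repeats. Hence $0\le U(t,s)\le1$. Taking $n$ independent copies with the maximum norm and $\delta\le\epsilon/2$ proves the statement. ∎

This model also confirms a possibility raised in Ref. [2], namely that some Floquet states have no Markovian realization; Ref. [19] discusses a related effect for steady states. A qubit prepared at $s=0$ in an eigenstate of $\sigma_x$ cycles between that pure state and the maximally mixed one. A Lindblad equation with locally integrable coefficients gives $\rho(t)\ge V\rho(s)V^\dagger$, where $V$ is the invertible no-jump propagator. It cannot lower the rank, so this cycle is neither a solution nor a limit cycle of any such periodic equation.

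*Below the Carleson threshold: Theorem 1(b).* Suppose that the integral (4) converges. Appendix B constructs real series $c,d\in\ell^1_w$ with $d_0=1$ such that the coefficients $v_m$ of $c/d$ lie in $[0,1]$ and have no Cesàro limit. Take $\delta=1/4$ and
$$
\begin{aligned}
K(t,t')=\sum_{m\in\mathbb Z}\Big\{&b_1(t-m)\Big[\sum_{j\ge0}(c_j-\delta_{j0})\,b_0(t'-m+j)-\sum_{j\ge1}d_j\,b_2(t'-m+j)\Big]\\
&-b_3(t-m)\,b_2(t'-m)\Big\}.
\end{aligned} \tag{17}
$$
This kernel is smooth, causal and biperiodic, and $\|K\|_w<\infty$.

The solution is constant on the first and third quarters of the $m$th period, with values $u_m$ and $\tilde v_m$. It is monotone on the other two quarters. The last term of Eq. (17) gives $u_{m+1}=0$, so $u_m=\delta_{m0}$. The other terms then give
$$
\tilde v_m=c_m-\sum_{j=1}^md_j\tilde v_{m-j},
$$
which means that $\tilde v_m=v_m$. Thus $0\le x(t)\le1$, and the evolution (15) is CPT. For $m\ge1$ the mean of $x$ over the $m$th period is $v_m/2$. The coherence therefore has no time average. ∎

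*Below the first moment: Theorem 2(c).* Suppose that $\liminf w(t)/t=0$. The convex function $\varphi(e^u)-u$ is then unbounded below, so $w(t)/t$ is nonincreasing for large $t$. We use two competing families of traps, a mechanism familiar from renewal theory.

Choose rates $a_j$ and times $\tau_j\uparrow\infty$ recursively, with all $\tau_j$ in the range where $w(t)/t$ is nonincreasing. Set
$$
a_j\tau_j=j\Big(1+\sum_{i<j}a_i\tau_i\Big),
$$
and take $\tau_j$ so large that $a_jw(\tau_j)\le2^{-j}$ and, for $j\ge2$, $a_j\le a_{j-1}/j$. For $\sigma=0,1$ define kernels by their Laplace transforms,
$$
\hat k_\sigma(\lambda)=\sum_{j\equiv\sigma\ ({\rm mod}\ 2)}\frac{a_j\lambda\tau_j}{1+\lambda\tau_j}.
$$
Let $\bar a_\sigma=\hat k_\sigma(\infty)$, and consider the qubit equation
$$
\dot\rho_{00}=-\dot\rho_{11}=-k_0*\rho_{00}+k_1*\rho_{11},\qquad \dot\rho_{01}=-\tfrac12(\bar a_0+\bar a_1)\rho_{01}, \tag{18}
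$$
where $*$ denotes convolution.

The $j$th term of the kernel consists of an instantaneous part, which we include in $A$, and the memory $-a_j\tau_j^{-1}e^{-t/\tau_j}$. Since $w(t)\le w(\tau_j)(1+t/\tau_j)$, the weighted norm of this memory is at most $2a_jw(\tau_j)$. Hence $\|K\|_w<\infty$. The kernel depends only on $t-t'$, so it is biperiodic.

The function $\lambda+\hat k_\sigma$ is a complete Bernstein function, so its reciprocal $\hat g_\sigma$ is a Stieltjes function [20, Theorem 7.3]. The behavior at large $\lambda$ shows that
$$
g_\sigma(t)=\int_{[0,\infty)} e^{-rt}\,\nu_\sigma(dr),
$$
where $\nu_\sigma$ is a probability measure of mean $\bar a_\sigma$. Thus $g_\sigma$ is a survival probability, and $g_\sigma(t)\ge e^{-\bar a_\sigma t}$ by Jensen's inequality.

Consider the process that alternates between the states $0$ and $1$ with these survival probabilities. Its waiting-time densities have transforms $\hat k_\sigma\hat g_\sigma$. Its probability $P_{00}$ of being found in the initial state $0$ therefore has the transform
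$$
\frac{\hat g_0}{1-\hat k_0\hat g_0\hat k_1\hat g_1}=\frac{\lambda+\hat k_1}{\lambda(\lambda+\hat k_0+\hat k_1)} ,
$$
and likewise for $P_{11}$. This is the solution of Eq. (18). So the populations evolve by a stochastic matrix with $P_{\sigma\sigma}\ge g_\sigma$. In particular $P_{00}P_{11}\ge e^{-(\bar a_0+\bar a_1)t}$, which is the condition for a positive Choi matrix. Every $U(t,s)=U(t-s,0)$ is thus CPT.

For any initial density matrix,
$$
\lambda\hat\rho_{00}(\lambda)=\frac{\lambda\rho_{00}(0)+\hat k_1}{\lambda+\hat k_0+\hat k_1}.
$$
At $\lambda=1/\tau_j$ the $j$th term of the kernels equals $a_j/2$. The earlier terms and $\lambda$ together are at most $a_j/j$, and the later terms are at most $a_j/j$. Hence $\lambda\hat\rho_{00}$ tends to $1$ along odd $j$ and to $0$ along even $j$. If $\rho_{00}$ had a time average, $\lambda\hat\rho_{00}$ would converge to it as $\lambda\to0$. ∎

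## IV. Conclusions

We have identified the weighted kernel classes in which a periodically modulated system with memory always has a finite asymptotic Floquet form. For arbitrary dynamics the boundary is the condition (4). For stable dynamics it is the first moment of the kernel, and this moment also limits the number of persistent modes. In both cases the asymptotic state follows from an exact finite matrix, without fitting the kernel by exponentials.

The thresholds concern classes of kernels, and a particular kernel outside them may still give the form (3). The evolution generated by Eq. (17) is CPT for the preparation time $s=0$. When $\mu<\infty$, Theorem 2 shows that no such example can be CPT for all preparation times. For a microscopic model of a driven open system, convergence to a finite sum of Floquet states is thus reduced to one estimate, the finiteness of $\mu$. We have not carried out that estimate for specific baths.

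## Appendix A: Absence of zeros of infinite order

We derive the form of Carleson's theorem that we need from the Denjoy–Carleman theorem [21, Theorem 19.11]. The latter concerns a log-convex sequence $\Lambda_k$ with $\Lambda_0=1$ and
$$
\int_0^\infty\frac{\ln\sup_k(r^k/\Lambda_k)}{1+r^2}\,dr=\infty .
$$
It states that a function on $\mathbb R$ with $|H^{(k)}|\le{\rm const}\cdot\Lambda_k$ vanishes identically if all its derivatives vanish at one point.

Assume Eq. (4), and let $a\in\ell^1_w$ have a zero of infinite order. If this zero lies in the open disc, then $a=0$ by analyticity. Otherwise a rotation moves it to $\zeta=1$, so that $\sum_ma_mm^k=0$ for all $k\geq0$. All derivatives of
$$
H(y)=\sum_ma_m\cos(y\sqrt m)
$$
then vanish at $y=0$.

Put $\psi(r)=\varphi(r^2)$, and choose $r_0\ge1$ such that $\psi(e^u)$ is convex for $e^u\ge r_0$. The numbers
$$
\Lambda_k=e^{\psi(r_0)}\sup_{r\ge r_0}r^ke^{-\psi(r)}
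$$
are finite and log-convex, with $\Lambda_0=1$. They satisfy $|H^{(k)}|\le\|a\|_w\Lambda_k$.

Given $r=e^u>r_0$, let $\gamma\ge0$ be a subgradient of $\psi(e^u)$ at $u$, and let $k=\lfloor\gamma\rfloor$. For $e^{u'}\ge r_0$, convexity gives
$$
ku'-\psi(e^{u'})\le ku-\psi(r)+(\gamma-k)(u-u')\le(k+1)u-\psi(r).
$$
Hence $r^k/\Lambda_k\ge e^{\psi(r)-\psi(r_0)}/r$. Moreover,
$$
\int_1^\infty\frac{\psi(r)}{r^2}\,dr=\frac12\int_1^\infty\frac{\varphi(t)}{t^{3/2}}\,dt=\infty .
$$
The Denjoy–Carleman theorem gives $H=0$. The frequencies $\sqrt m$ are distinct, so all $a_m$ vanish.

## Appendix B: Construction of the series in Eq. (17)

Assume that the integral (4) converges. It then also converges for $\varphi_1(t)=\varphi(t)+t^{1/3}$. We first construct a series with a zero of infinite order at $\zeta=1$, using the classical product of Ingham [22].

Set $\gamma=1+e^{\varphi_1(1)}$ and $\psi(r)=(\gamma+1)\varphi_1(r^2)$, and define $r_j$ by $\psi(r_j)=j$ for $j\geq1$. Then
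$$
D=e\sum_j\frac1{r_j}=e\int_0^\infty\frac{\lfloor\psi(r)\rfloor}{r^2}\,dr<\infty .
$$
The function
$$
g(r)=\cos[(D+1)r]\prod_{j\ge1}\frac{\sin(er/r_j)}{er/r_j}
$$
satisfies $|g(r)|\le e^{1-\psi(|r|)}$, because each factor with $r_j\le|r|$ has modulus at most $1/e$. It is the Fourier transform of an even probability measure that vanishes on $(-1,1)$. Hence $\int_0^\infty g(r)r^{2k}dr=0$ for all $k\ge0$.

Now define
$$
f(\zeta)=\int_0^\infty dr\,g(r)e^{-r^2(1-\zeta)} .
$$
This function is nonzero by uniqueness of the Laplace transform, and all its derivatives vanish at $\zeta=1$. Its coefficients are $f_m=\int_0^\infty dr\, g(r)e^{-r^2}r^{2m}/m!$.

For $t\ge1$, concavity gives $\varphi_1(m)\le(1+m/t)\varphi_1(t)$ and $\varphi_1(t)/t\le\varphi_1(1)$. Therefore
$$
\sum_me^{\varphi_1(m)}\frac{e^{-t}t^m}{m!}\le\exp\!\big[\varphi_1(t)+t\,(e^{\varphi_1(t)/t}-1)\big]\le e^{\gamma\varphi_1(t)} .
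$$
For $t\le1$ the sum is bounded. With the bound on $g$, this gives $\sum_me^{\varphi_1(m)}|f_m|<\infty$.

After dividing by a power of $\zeta$, we may assume that $f(0)\ne0$. Write $\eta=1-\zeta$. The factor $\exp(m^{1/3})$ in the weight absorbs every power of $m$, so Eq. (8) shows that $f/\eta^k\in\ell^1_w$ for all $k$.

Choose positive numbers $\epsilon_k$ with $\epsilon_1\le1/2$, $\epsilon_{k+1}\le\epsilon_k/(k+1)$, and
$$
k\,\epsilon_k\big(\|f/\eta^k\|_w+\|f/\eta^{k+1}\|_w\big)\le2^{-k}. \tag{B1}
$$
Define
$$
v_m=\sum_{j\ge1}(-1)^{j-1}\big[1-(1+\epsilon_j)^{-m-1}\big].
$$
This is an alternating series with decreasing terms in $[0,1]$, so $v_m\in[0,1]$. Its generating function $V$ obeys
$$
\eta V=\sum_{j\ge1}(-1)^{j-1}\frac{\epsilon_j}{\eta+\epsilon_j}.
$$
At $\eta=\sqrt{\epsilon_J\epsilon_{J+1}}$ the right side differs from $\sum_{j\le J}(-1)^{j-1}$ by at most $4\sqrt{\epsilon_{J+1}/\epsilon_J}$, which tends to zero. So $\eta V$ has the limit points $0$ and $1$ as $\zeta\uparrow1$, and $v_m$ has no Cesàro limit.

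Finally, put
$$
d=f\prod_{j}\Big(1+\frac{\epsilon_j}{\eta}\Big),\qquad
c=dV=\frac f{\eta^2}\sum_j(-1)^{j-1}\epsilon_j\prod_{i\ne j}\Big(1+\frac{\epsilon_i}{\eta}\Big).
$$
Let $E_k$ be the $k$th elementary symmetric function of the $\epsilon_j$. Each of its monomials contains an index $j\ge k$, and $\sum_j\epsilon_j\le1$. Hence $E_k\le\sum_{j\ge k}\epsilon_j\le2\epsilon_k$ for $k\geq1$. Expanding the products gives
$$
d=\sum_{k\ge0}E_k\,\frac{f}{\eta^k},\qquad c=\sum_{k\ge1}E_k'\,\frac{f}{\eta^{k+1}},\qquad |E_k'|\le kE_k .
$$
Both series converge in $\ell^1_w$ by Eq. (B1). Since $d(0)\ne0$, a common rescaling of $c$ and $d$ gives $d_0=1$.

## References

[1] F. L. Traversa, M. Di Ventra, and F. Bonani, Phys. Rev. Lett. **110**, 170602 (2013); F. L. Traversa, M. Di Ventra, F. Cappelluti, and F. Bonani, arXiv:1308.3796.

[2] L. Magazzù, S. Denisov, and P. Hänggi, *Asymptotic Floquet states of non-Markovian systems*, arXiv:1707.02928.

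[3] L. Magazzù, S. Denisov, and P. Hänggi, arXiv:1804.08764.

[4] L. Magazzù, C. D. Satrya, A. S. Strelnikov, B. Karimi, and J. P. Pekola, arXiv:2608.13308.

[5] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).

[6] Y. Hino, S. Murakami, and T. Naito, *Functional Differential Equations with Infinite Delay* (Springer, 1991).

[7] K. Brandner, arXiv:2411.12595; H. Meyer and K. Brandner, arXiv:2510.26325.

[8] L. C. Becker, T. A. Burton, and T. Krisztin, J. London Math. Soc. (2) **37**, 141 (1988).

[9] H. R. Thieme, J. Integral Equations **7**, 253 (1984).

[10] G. S. Jordan, O. J. Staffans, and R. L. Wheeler, Trans. Amer. Math. Soc. **274**, 749 (1982); G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990).

[11] R. L. Wheeler, Proc. Amer. Math. Soc. **35**, 477 (1972).

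[12] Nguyen Van Minh, arXiv:1010.5454; H. Portillo Oquendo, J. R. Ramos Barbosa, and P. Sánez Pacheco, arXiv:1411.4035.

[13] O. Sarig, Invent. Math. **150**, 629 (2002); S. Gouëzel, Israel J. Math. **139**, 29 (2004).

[14] J. Sieber and R. Szalai, SIAM J. Appl. Dyn. Syst. **10**, 129 (2011).

[15] L. Carleson, Acta Math. **87**, 325 (1952).

[16] B. S. Pavlov, in *Topics in Mathematical Physics*, Vols. 1 and 2 (Consultants Bureau, 1967 and 1968).

[17] H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2002).

[18] I. M. Gelfand, D. A. Raikov, and G. E. Shilov, *Commutative Normed Rings* (Chelsea, 1964).

[19] A. Ask and G. Johansson, arXiv:2102.11140.

[20] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012).

[21] W. Rudin, *Real and Complex Analysis*, 3rd ed. (McGraw-Hill, 1987).

[22] A. E. Ingham, J. London Math. Soc. **9**, 29 (1934).
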